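\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\hU}{\widehat{\UU}}
\newcommand{\hV}{\widehat{\VV}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Db}{D^b}
\newcommand{\op}{\mathrm{op}}
\newcommand{\USdim}{\overline{\operatorname{Sdim}}\,}
\newcommand{\LSdim}{\underline{\operatorname{Sdim}}\,}
\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Hoch}{HH}
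\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Derived equivalences, Serre functors, and commutative ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley and van Roosmalen showed that a $t$-structure on the bounded derived category of a finite-dimensional hereditary algebra induces a derived equivalence exactly when it is bounded and its aisle is closed under the Serre functor. We prove this criterion for all derived tame algebras of finite global dimension and, in characteristic zero, for all smooth and proper dg algebras of upper Serre dimension less than $4/3$. The bound is optimal: the criterion fails for an algebra of global dimension two and Serre dimension $4/3$. Both positive results come from a theorem valid over every field: a category in which the criterion fails receives a separable functor from the derived category of every commutative ladder.
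\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field. In this paper, $A$ is either a finite-dimensional $k$-algebra of finite global dimension or a smooth and proper dg $k$-algebra. We write $\CC=\perf A$, so that $\CC=\Db\mod A$ in the first case. The category $\CC$ has a Serre functor $\bS$.

A $t$-structure $(\UU,\VV)$ on $\CC$ with heart $\HH=\UU\cap\VV$ \emph{induces a derived equivalence} if the inclusion of $\HH$ extends to a triangle equivalence $\Db\HH\to\CC$. Stanley and van Roosmalen proved that such a $t$-structure is bounded and satisfies $\bS\UU\subseteq\UU$ \cite[Corollary 4.13]{SvR}. We will say that $A$ \emph{satisfies the Serre criterion} if, conversely, every bounded $t$-structure with $\bS\UU\subseteq\UU$ induces a derived equivalence. In our setting, \cite[Question 1.1]{SvR} reads as follows.

\begin{question}\label{question}
Which algebras $A$ satisfy the Serre criterion?
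\end{question}

The main theorem of \cite{SvR} is that hereditary algebras do. The same paper treats derived discrete algebras and, following \cite{LVY}, aisles generated by a silting object. Sun \cite{Sun} proved the criterion for domestic and tubular weighted projective lines, and Han and He \cite{HanHe} gave a direct argument for tilts at torsion pairs over a hereditary algebra. The proofs in \cite{SvR,Sun} rest on descriptions of all bounded $t$-structures on the category at hand. The counterexamples in \cite[\S 10]{SvR} are not of the form $\perf A$ with $A$ as above.

Our main result extends the criterion without classifying $t$-structures, and shows where it breaks down. The dimensions that occur are recalled in \S\ref{subsection:Dimensions}.

\begin{theorem}\label{theorem:Main}
The algebra $A$ satisfies the Serre criterion in each of the following cases:
\begin{enumerate}
\item $k$ has characteristic zero and $A$ has upper Serre dimension less than $4/3$;
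\item $k$ is algebraically closed and $A$ is a derived tame algebra of finite global dimension;
\item $A$ is a finite-dimensional hereditary algebra, or is smooth and proper of diagonal dimension at most one.
\end{enumerate}
The bounds in \textup{(1)} and \textup{(3)} are optimal. Over every field, the tensor product of the Kronecker algebra with $kA_2$ does not satisfy the Serre criterion. It has Serre dimension $4/3$, and its global and diagonal dimensions are two.
\end{theorem}

Case (3) contains the theorem of \cite{SvR}, with a new proof. Case (2) includes all gentle and skew-gentle algebras of finite global dimension \cite{BM,BMM}. We do not know whether (1) holds in positive characteristic.

Cases (1) and (2) have a common source. Let $\Lambda_n=kA_n\otimes kA_2$ be the \emph{commutative ladder}, where $A_n$ is linearly oriented. A bimodule $\Phi$ over $\Lambda_n$ and $A$ with finite-dimensional total cohomology is \emph{separable} if the action map $\Lambda_n\to\RHom_A(\Phi,\Phi)$ splits in the derived category of $\Lambda_n$-bimodules.

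\begin{theorem}\label{theorem:Ladder}
Let $k$ be any field. If $A$ does not satisfy the Serre criterion, then there is a separable $\Lambda_n$-$A$-bimodule for every $n\geq 2$.
\end{theorem}

\subsection*{Sketch of proof of Theorem \ref{theorem:Main}}

Suppose that a bounded $t$-structure does not induce a derived equivalence. A derived injective object $I$ of $D(A)$ then has a self-extension of negative degree. In \S\ref{section:Obstruction}, we turn one of the lowest degree into a natural transformation $\alpha\colon X\to PX$ whose square is zero. The condition $\bS\UU\subseteq\UU$ prevents $\alpha_I$ from being approximated by maps that factor through compact objects.

In \S\ref{section:Ladders}, we use the latter property to construct a sequence $X_1\to X_2\to\cdots$ of compact objects. The maps $X_j\to PX_j$ are the rungs of the ladders in Theorem \ref{theorem:Ladder}. In case (3), the required approximations of $\alpha_I$ exist (\S\ref{section:Hereditary}). In case (2), there is no separable ladder because $\Lambda_6$ is wild (\S\ref{section:Tame}). In case (1), we show that a separable ladder forces the upper Serre dimension of $A$ to be at least that of $\Lambda_n$, namely $\frac{n-1}{n+1}+\frac13$ (\S\ref{section:Serre}).

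Two of our tools come from elsewhere. The link between realization functors and negative self-extensions of derived injectives is the one between cosilting and cotilting objects in \cite{PV}. The Frobenius argument in \S\ref{section:Serre} goes back to Kaledin \cite{Kaledin}, in the topological form of Mathew \cite{Mathew}; see \cite{Lawson} for bimodule coefficients. The preprint \cite{Traces} annihilates Hochschild traces by passing from weight one to weight $p$, and deduces that fractional Calabi--Yau dimensions are nonnegative in characteristic zero. Lemma \ref{lemma:Trace} applies the same mechanism to a tensor algebra.

\section{Preliminaries and notation}

Modules are right modules unless stated otherwise, and $(-)^*$ is the $k$-dual. Tensor products are derived. Diagrams, limits, and cones are taken in derived $\infty$-categories. We have $D(A)=\Ind\CC$. A module or bimodule is \emph{finite} if its total cohomology is finite-dimensional. The finite $A$-modules are exactly the compact ones. For a complex $M$, we write $\inf M$ and $\sup M$ for the lowest and highest degrees of its cohomology.

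\subsection{Bimodules and Serre duality}

We identify an $A$-bimodule $P$ with the functor $PM=M\otimes_AP$, and write $\Delta$ for the diagonal bimodule $A$. If $P$ is finite, then it preserves $\CC$, and its right adjoint $P^R$ is the finite bimodule $\RHom_A(P,A)$. For $\alpha\colon\Delta\to P$, we write $\alpha^2\colon\Delta\to PP$ for the composite $(\alpha P)\circ\alpha$.

The Serre functor is the invertible bimodule $A^*$. We denote its inverse by $A^!$; if $A$ is smooth, then $A^!=\RHom_{A^e}(A,A^e)$. There is a natural equivalence
\[\RHom(X,M)^*\simeq\RHom(\bS^{-1}M,X)\qquad(X\in\CC,\ M\in D(A)).\]
We write $\langle\lambda,f\rangle$ for the pairing of $\lambda\colon\bS^{-1}M\to X$ with $f\colon X\to M$. Naturality gives
\begin{equation}\label{equation:Serre}
\langle\lambda,gf\rangle=\langle\lambda\circ\bS^{-1}g,f\rangle,\qquad
\langle\lambda,fu\rangle=\langle u\lambda,f\rangle,
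\end{equation}
where $u$ is a map between compact objects.

\begin{lemma}\label{lemma:Approximation}
Let $F$ be a bimodule with bounded cohomology, and let $\beta\colon\Delta\to F$ satisfy $\beta^2=0$. Then $\beta$ factors through a map $\alpha\colon\Delta\to P$ with $P$ finite and $\alpha^2=0$.
\end{lemma}

\begin{proof}
It suffices to write $F$ as a filtered colimit of finite bimodules $P_s$ such that $\Hom(\Delta,-)$ preserves this colimit and the colimit $FF=\colim P_sP_s$. If $A$ is smooth and proper, then $\Delta$ is compact, and we can take the $P_s$ to be perfect. Otherwise, represent $F$ by a bounded complex and take its finite-dimensional subcomplexes. The $P_s$ and the $P_sP_s$ are uniformly bounded, as $A$ has finite global dimension. The claim follows since $\Delta$ has a resolution by finitely generated projective bimodules.
\end{proof}

\subsection{$t$-Structures}\label{subsection:tStructures}

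Our convention is that $\Hom(\UU[1],\VV)=0$. By \cite[Proposition 3.1.16]{BBD} (see \cite[\S 4.1]{SvR}), a bounded $t$-structure on $\CC$ induces a derived equivalence if and only if the following holds.
\begin{itemize}
\item[(E)] For all $X,Y\in\HH$, $n\geq2$, and $f\colon X\to Y[n]$, there is a monomorphism $Y\to Y'$ in $\HH$ such that $X\to Y[n]\to Y'[n]$ is zero.
\end{itemize}

A bounded $t$-structure extends to a $t$-structure $(\hU,\hV)=(\Ind\UU,\Ind\VV)$ on $D(A)$ \cite[\S 2]{AGH}. Its heart is the Grothendieck category $\Ind\HH$, and its cohomology functors $H^j_\UU$ preserve filtered colimits. We have $\hV=\{M\mid\Hom(\UU[1],M)=0\}$, so $\hV$ is closed under products and filtered colimits, and $\bigcap_n\hV[-n]=0$. In particular, if $H^j_\UU M=0$ for all $j>m$, then $M\in\hU[-m]$.

\subsection{Dimensions}\label{subsection:Dimensions}

We follow \cite{EL}. The \emph{upper} and \emph{lower Serre dimensions} are
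\[\USdim A=\limsup_{n\to\infty}\frac{-\inf\,(A^*)^{\otimes_An}}{n},\qquad
\LSdim A=\liminf_{n\to\infty}\frac{-\sup\,(A^*)^{\otimes_An}}{n}.\]
When they agree, we speak of the Serre dimension. Since $\bS^{n+1}\cong[n-1]$ on $\Db\mod kA_n$, the K\"unneth formula shows that $\Lambda_n$ has Serre dimension $\frac{n-1}{n+1}+\frac13$.

The \emph{diagonal dimension} is at most $r$ if, for some perfect left module $X$ and perfect right module $Y$, the bimodule $\Delta$ is a direct summand of an object built with $r$ cones from finite sums of shifts of $X\otimes_kY$.

\subsection{Separable bimodules and diagrams}

\begin{definition}
Let $\Gamma$ be a nonzero finite-dimensional algebra. A finite $\Gamma$-$A$-bimodule $\Phi$ is \emph{separable} if $\Gamma\to\RHom_A(\Phi,\Phi)$ is a split monomorphism in $D(\Gamma^e)$.
\end{definition}

In that case, every $X\in\perf\Gamma$ is a direct summand of $\Phi^R\Phi X$, where $\Phi X=X\otimes_\Gamma\Phi$ and $\Phi^R=\RHom_A(\Phi,-)$.

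Let $[n]$ be the poset $\{1<\cdots<n\}$. A diagram $[n]\times[2]\to\CC$ is the same as a finite $\Lambda_n$-$A$-bimodule. A $kA_n$-bimodule with values in a stable category is a diagram $Z=(Z_{ij})$ indexed by $[n]^\op\times[n]$. For an object $P$, let $P\boxtimes\Delta_n$ be the diagram with value $P$ for $i\leq j$, identity transition maps there, and value $0$ for $i>j$. Thus $\Delta_n=k\boxtimes\Delta_n$ is the diagonal bimodule of $kA_n$.

\begin{lemma}\label{lemma:Diagonal}
A map $Z_{1n}\to P$ is the $(1,n)$-component of a map $Z\to P\boxtimes\Delta_n$ if its composite with $\colim_{i>j}Z_{ij}\to Z_{1n}$ is zero. A map $P'\boxtimes\Delta_n\to P\boxtimes\Delta_n$ is determined by its $(1,n)$-component.
\end{lemma}

\begin{proof}
The element $(1,n)$ is the greatest element of $[n]^\op\times[n]$, and $\{i>j\}$ is closed downwards. Hence $P\boxtimes\Delta_n$ is the fibre of the map from the constant diagram $P$ to the right Kan extension of its restriction to $\{i>j\}$. Therefore
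\[\RHom(Z,P\boxtimes\Delta_n)\simeq\fib\Bigl(\RHom(Z_{1n},P)\to\RHom(\colim_{i>j}Z_{ij},P)\Bigr),\]
and both claims follow.
\end{proof}

\section{Aisles which do not induce a derived equivalence}\label{section:Obstruction}

In this section, $(\UU,\VV)$ is a bounded $t$-structure on $\CC$ which does not induce a derived equivalence. Our goal is Proposition \ref{proposition:Obstruction}. The later sections use the $t$-structure only through that proposition.

Choose an injective cogenerator $E$ of $\Ind\HH$ into which every object of $\HH$ embeds. By Brown representability, there is an $I\in D(A)$ with
\begin{equation}\label{equation:Injective}
\Hom(M,I[-j])\cong\Hom(H^j_\UU M,E)\qquad(M\in D(A),\ j\in\bZ).
\end{equation}
It follows that $I\in\hV$, that $H^0_\UU I=E$, and that $\Hom(\hV[-1],I)=0$. Taking $M=A$ shows that $I$ has bounded cohomology as an $A$-module.

Call a bimodule $F$ \emph{left exact} if $F\hV\subseteq\hV$. It is enough to check that $FX\in\hV$ for $X\in\HH$. For $M\in\hV$, consider the bimodule $F_M=\Hom_k(I,M)$. We have
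\[\Hom(\Delta,F_M[j])=\Hom(I,M[j]),\qquad F_MX=\RHom_k(\RHom(X,I),M)\quad(X\in\CC).\]
For $X\in\HH$, the complex $\RHom(X,I)$ lies in degree zero, so $F_MX$ is a product of copies of $M$. Thus $F_M$ is left exact.

\begin{lemma}\label{lemma:TopDegree}
There is a largest integer $m$ with $H^m_\UU I\neq0$, and $m\geq1$. For every left exact bimodule $F$ and every $j>m$, we have $\Hom(\Delta,F[-j])=0$.
\end{lemma}

\begin{proof}
Choose $a$ with $A\in\UU[-a]\cap\VV[a]$. If $F$ is left exact, then $H^j(F)=\Hom(A,FA[j])$ vanishes for $j<-2a$. The bimodule $\Delta$ is perfect or is concentrated in degree zero. Hence there is a $c$, independent of $F$, such that
\begin{equation}\label{equation:Bound}
\Hom(\Delta,F[-j])=0\qquad(j>c).
\end{equation}
Since $\Hom(H^j_\UU I,E)=\Hom(\Delta,F_I[-j])$, the integer $m$ exists, and $I\in\hU[-m]$.

Suppose that $m=0$, so that $I\cong E$. Let $f\colon X\to Y[n]$ be as in (E), and choose a monomorphism $Y\to E$. The composite $X\to E[n]$ is zero by \eqref{equation:Injective}. Now $E$ is a filtered colimit of objects of $\HH$, and $X$ and $Y$ are compact. So $Y\to E$ factors through some $Y'\in\HH$ for which $X\to Y'[n]$ is zero. The map $Y\to Y'$ is a monomorphism. Thus (E) holds, contrary to our assumption. We conclude that $m\geq1$.

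Let $F$ be left exact, and let $u\colon F\to F_{FI}$ be adjoint to the identity of $FI$. For $X\in\HH$, the map $u_X$ has the components $Fg\colon FX\to FI$, with $g\in\Hom(X,I)$. Choose $g$ inducing a monomorphism $X\to E$. Then $\cone(g)\in\hV$, hence $\cone(Fg)\in\hV$. So $H^0_\UU(Fg)$ is a monomorphism, and so is $H^0_\UU(u_X)$. This shows that $F'=\cone(u)$ is left exact.

For $j>m$, we have $\Hom(\Delta,F_{FI}[-j])=\Hom(I,FI[-j])=0$, since $I\in\hU[-m]$ and $FI\in\hV$. Therefore $\Hom(\Delta,F'[-j-1])\to\Hom(\Delta,F[-j])$ is surjective. Repeating this until \eqref{equation:Bound} applies proves the last claim.
\end{proof}

\begin{definition}\label{definition:Obstruction}
An \emph{obstruction} consists of a finite bimodule $P$, a map $\alpha\colon\Delta\to P$, objects $X\in\CC$ and $I\in D(A)$, and maps $\iota\colon X\to I$ and $\lambda\colon\bS^{-1}PI\to X$, such that
\[\alpha^2=0,\qquad\iota\lambda=0,\qquad\langle\lambda,\alpha_I\iota\rangle\neq0.\]
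\end{definition}

\begin{proposition}\label{proposition:Obstruction}
If $A$ does not satisfy the Serre criterion, then there is an obstruction.
\end{proposition}

\begin{proof}
We may take $(\UU,\VV)$ as above with $\bS\UU\subseteq\UU$. Choose a nonzero map $\varphi\colon I\to I[-m]$, and let $\beta\colon\Delta\to F_I[-m]$ be the corresponding map of bimodules. The bimodule $F_IF_I$ is left exact and $2m>m$, so $\beta^2=0$ by Lemma \ref{lemma:TopDegree}. By Lemma \ref{lemma:Approximation}, $\beta$ factors through some $\alpha\colon\Delta\to P$ with $P$ finite and $\alpha^2=0$. Let $e$ be the composite of $PI\to F_II[-m]$ with the evaluation map to $I[-m]$. Then $e\alpha_I=\varphi$.

The map $\varphi$ corresponds to a nonzero map $H^m_\UU I\to E$. As $H^m_\UU$ preserves filtered colimits, there is a map $\iota\colon X\to I$ with $X$ compact and $\varphi\iota\neq0$. By Serre duality, there is a $\nu\colon\bS^{-1}I[-m]\to X$ with $\langle\nu,\varphi\iota\rangle\neq0$.

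From $\bS\UU\subseteq\UU$ we obtain $\bS^{-1}\hV\subseteq\hV$. Thus $\bS^{-1}I[-m]\in\hV[-1]$, and so $\iota\nu=0$. By \eqref{equation:Serre}, the map $\lambda=\nu\circ\bS^{-1}e$ has the required properties.
\end{proof}

\section{Construction of ladders}\label{section:Ladders}

In this section, we fix an obstruction, write $L=\bS^{-1}P$, and prove Theorem \ref{theorem:Ladder}. The first lemma takes care of the rungs and the second of the rails. Let $\alpha^R\colon P^R\to\Delta$ be the mate of $\alpha$. It induces the map $\RHom(PM,N)\to\RHom(M,N)$ given by precomposition with $\alpha_M$.

\begin{lemma}\label{lemma:Mate}
The map of bimodules $\alpha\alpha^R\colon P^R\to P$ is zero.
\end{lemma}

\begin{proof}
Let $\eta\colon\Delta\to P^RP$ be the unit. By adjunction, $v\mapsto(vP)\circ\eta$ is a bijection from $\Hom(P^R,P)$ to $\Hom(\Delta,PP)$. Since $(\alpha^RP)\circ\eta=\alpha$, it sends $\alpha\alpha^R$ to $\alpha^2=0$.
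\end{proof}

\begin{lemma}\label{lemma:Chain}
There is a sequence $X=X_1\to X_2\to\cdots$ of compact objects, with compatible maps $\iota_j\colon X_j\to I$ and $\iota_1=\iota$, such that the map of diagrams
\[(LX_j)_{j\geq1}\xrightarrow{\ \lambda\circ L\iota_j\ }(X_1)_{j\geq1}\longrightarrow(X_{j+1})_{j\geq1}\]
is null-homotopic. Here the middle diagram is constant, and the second map is given by the transition maps.
\end{lemma}

\begin{proof}
As $\iota\lambda=0$, we can extend $\iota$ to a map $\cone(\lambda)\to I$. Define an endofunctor $G$ of the category of objects over $I$ by
\[G(g\colon Y\to I)=\bigl(\cone(\lambda\circ Lg)\to\cone(\lambda)\to I\bigr).\]
It preserves compactness of $Y$, and $G0=(\iota\colon X\to I)$. There is a fibre sequence $LY\to X\to GY$, natural in $Y$, whose second map is $G(0\to Y)$. Applying the powers of $G$ to $0\to G0$ gives a sequence $G0\to G^20\to\cdots$, and we put $X_j=G^j0$. The displayed maps then form a fibre sequence of diagrams.
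\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Ladder}]
An obstruction exists by Proposition \ref{proposition:Obstruction}. Put $P_1=\Delta$ and $P_2=P$. Let $\Phi\colon[n]\times[2]\to\CC$ be the diagram $\Phi(j,b)=P_bX_j$, whose rungs are the maps $\alpha_{X_j}$. We will split $\Lambda_n=\Delta_n\boxtimes\Delta_2\to\RHom_A(\Phi,\Phi)$ in two steps.

The $A$-bimodules $Q_{ab}=P_a^RP_b$ form a diagram $Q$ on $[2]^\op\times[2]$. It receives a unit map $\Delta\boxtimes\Delta_2\to Q$, whose $(1,2)$-component is $\alpha$. The map $Q_{21}\to Q_{12}$ is $\alpha\alpha^R=0$. By Lemma \ref{lemma:Diagonal}, the identity of $Q_{12}=P$ extends to a map $Q\to P\boxtimes\Delta_2$, and the composite $\Delta\boxtimes\Delta_2\to P\boxtimes\Delta_2$ is $\alpha\boxtimes1$.

Put $Z_{ij}=\RHom(X_i,PX_j)$ for $1\leq i,j\leq n$. Since $\RHom(X_i,Q_{ab}X_j)=\RHom(P_aX_i,P_bX_j)$, we obtain a map of $\Lambda_n$-bimodules
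\[\rho_1\colon\RHom_A(\Phi,\Phi)\to Z\boxtimes\Delta_2.\]
Its restriction to $\Lambda_n$ is $\zeta\boxtimes1$, where $\zeta\colon\Delta_n\to Z$ has as $(1,n)$-component the composite $z\colon X_1\to X_n\to PX_n$.

By Serre duality, $Z_{ij}^*\simeq\RHom(LX_j,X_i)$ as diagrams. Let $g\colon Z_{1n}\to k$ be given by $\lambda\circ L\iota_n$. The dual of $\colim_{i>j}Z_{ij}$ is $\lim_{i>j}\RHom(LX_j,X_i)$. By the end formula for natural transformations, this limit is the complex of maps from the diagram $(LX_j)_{j<n}$ to the diagram $(X_{j+1})_{j<n}$. The image of $g$ in it is the restriction of the map in Lemma \ref{lemma:Chain}, and hence is zero. By Lemma \ref{lemma:Diagonal}, $g$ extends to a map $\rho_2\colon Z\to\Delta_n$.

By \eqref{equation:Serre} and the naturality of $\alpha$, we have
\[g(z)=\langle\lambda,P\iota_n\circ z\rangle=\langle\lambda,\alpha_I\iota\rangle\neq0.\]
So $\rho_2\zeta$ is a nonzero multiple of the identity, again by Lemma \ref{lemma:Diagonal}. A multiple of $(\rho_2\boxtimes1)\circ\rho_1$ is the required splitting.
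\end{proof}

\section{Hereditary algebras and diagonal dimension one}\label{section:Hereditary}

In this section, $A$ is as in Theorem \ref{theorem:Main}(3). We will show directly that there is no obstruction. We work in the category of arrows $\Phi=(f\colon M_1\to M_2)$ in $D(A)$. An arrow is \emph{elementary} if it is a direct sum of arrows $(Y\to0)$, $(Y=Y)$, and $(0\to Y)$, where the objects $Y$ are compact.

\begin{lemma}\label{lemma:Elementary}
Every arrow $\Phi$ is a direct summand of the cone of a map $\Phi_1\to\Phi_0$ between elementary arrows.
\end{lemma}

\begin{proof}
Suppose that $A$ has diagonal dimension at most one. It suffices to see that $\Phi\otimes_A(X\otimes_kY)$ is elementary for $X$ and $Y$ perfect. This holds because $\Phi\otimes_AX$ is an arrow of complexes of vector spaces.

Suppose that $A$ is hereditary. The arrows $(A=A)$, $(0\to A)$, and $(A\to0)$ corepresent $M_1$, $M_2$, and $\fib f$, respectively. So there is a map $\Phi_0\to\Phi$ from a sum of their shifts which is surjective on the cohomology of both terms and of the cone. Let $\Phi_1=(f_1\colon N_1\to N_2)$ be its fibre. The cohomology modules of $N_1$, $N_2$, and $\cone f_1$ embed in free modules, and hence are projective. Thus $f_1$ is a sum of shifts of maps between projective modules, each with projective image and cokernel. Such maps split, so $\Phi_1$ is elementary.
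\end{proof}

\begin{proposition}\label{proposition:Hereditary}
There is no obstruction over $A$.
\end{proposition}

\begin{proof}
For an arrow $\Phi=(f\colon M_1\to M_2)$, let $\Sigma\Phi$ be the cone of the map $(M_1=M_1)\to(M_2\to0)$ induced by $f$. Let $\theta_\Phi$ be the natural map $\Phi\to(M_2\to0)\to\Sigma\Phi$. For a second arrow $\Phi'=(f'\colon M_1'\to M_2')$, we have
\begin{equation}\label{equation:Sigma}
\RHom(\Phi',\Sigma\Phi)\simeq\cone\bigl(\RHom(M_2',M_1)\xrightarrow{\,g\mapsto fgf'\,}\RHom(M_1',M_2)\bigr),
\end{equation}
and $\theta_\Phi$ is the class of $f$. If $\Phi$ is elementary, then $f=fgf$ for some $g$, so $\theta_\Phi=0$. By Lemma \ref{lemma:Elementary} and naturality, every $\theta_\Phi$ therefore factors through an elementary arrow $\Phi_1[1]$.

Suppose that there is an obstruction. The functor $\Psi M=(\alpha_M\colon M\to PM)$ has the right adjoint $\Psi^R\Phi=\fib(M_1\oplus P^RM_2\to M_2)$. It sends elementary arrows to direct sums of compact objects. By \eqref{equation:Sigma}, $\Psi^R\Sigma\Psi I$ is the cone of $\alpha\alpha^R\colon P^RI\to PI$, and the adjoint of $\theta_{\Psi I}$ is the composite
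\[I\xrightarrow{\alpha_I}PI\longrightarrow\Psi^R\Sigma\Psi I.\]
The second map is a split monomorphism by Lemma \ref{lemma:Mate}. Hence $\alpha_I$ factors through a direct sum of compact objects.

Since $X$ is compact, its map to this sum factors through a finite subsum $Y$. Projecting onto $Y$, we find $g\colon I\to Y$ and $h\colon Y\to PI$ with $\alpha_I\iota=hg\iota$. Then \eqref{equation:Serre} gives
\[\langle\lambda,\alpha_I\iota\rangle=\langle g\iota\lambda\circ\bS^{-1}h,\,1_Y\rangle=0,\]
which contradicts Definition \ref{definition:Obstruction}.
\end{proof}

\section{Derived tame algebras}\label{section:Tame}

In this section, $k$ is algebraically closed and $A$ is a finite-dimensional algebra of finite global dimension. Recall from \cite{GK} that $A$ is \emph{derived tame} if the following holds. For each choice of the dimensions of the cohomology groups, there are finitely many localizations $R_\ell$ of $k[t]$ at one element, and bounded complexes $Y_\ell$ of $R_\ell$-$A$-bimodules, free of finite rank over $R_\ell$, such that all but finitely many indecomposables of $\Db\mod A$ with these dimensions are isomorphic to a fibre $Y_{\ell,t}$ at a closed point $t$.

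\begin{proposition}\label{proposition:Tame}
If $A$ is derived tame, then there is no separable $\Lambda_6$-$A$-bimodule.
\end{proposition}

\begin{proof}
The algebra $\Lambda_6$ is wild (\cite{Les}; see \cite[Theorem 1.3]{BBOS}). So it has an algebraic family $(X_s)_{s\in k^2}$ of pairwise nonisomorphic indecomposable modules of constant dimension.

Suppose that $\Phi$ is separable. Then $X_s$ is a summand of $\Phi^R\Phi X_s$. By the Krull--Schmidt property, it is a summand of $\Phi^RY$ for an indecomposable summand $Y$ of $\Phi X_s$. The cohomology of $\Phi X_s$ is bounded in degree and in dimension, uniformly in $s$. Hence all these $Y$ occur in finitely many families $(Y_{\ell,t})_t$ over curves or points.

The functor $\Phi^R$ is given by a bounded complex of finite-dimensional projective bimodules, and so is the identity functor of $\Db\mod\Lambda_6$. We can therefore represent $X_s$ and $W_{\ell,t}=\Phi^RY_{\ell,t}$ by algebraic families of bounded complexes of projective $\Lambda_6$-modules. Now $X_s$ is a summand of $W_{\ell,t}$ if and only if there are chain maps $a\colon X_s\to W_{\ell,t}$ and $b\colon W_{\ell,t}\to X_s$, and a homotopy from $ba$ to the identity. By Chevalley's theorem, the pairs $(s,t)$ with this property form a constructible set $Z_\ell$.

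Each $W_{\ell,t}$ has finitely many indecomposable summands, so $Z_\ell$ has finite fibres over $t$. Thus $\dim Z_\ell\leq1$. But the projections of the finitely many $Z_\ell$ cover $k^2$, a contradiction.
\end{proof}

\section{A bound on the Serre dimension}\label{section:Serre}

In this section, $k$ has characteristic zero; in particular, finite-dimensional algebras of finite global dimension are smooth. We will show in Proposition \ref{proposition:Monotone} that separable bimodules bound the upper Serre dimension from below.

For a dg algebra $B$ and a bimodule $M$, let $\Tr_B(M)=M\otimes_{B^e}B$ be the Hochschild complex, and write $M^n=M^{\otimes_Bn}$. Let $\Phi$ be a nonzero finite left $B$-module and put $E=\End_k\Phi$. A bimodule map $\psi\colon M\to E$ has a \emph{character}
\[\chi\colon\Tr_B(M)\to\Tr_E(E)\simeq k.\]

We will use the following facts on topological Hochschild homology, for a prime $p$.
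\begin{itemize}
\item[(T1)] There is a Frobenius $\varphi\colon\THH\to\THH^{tC_p}$, natural for exact functors between categories of perfect modules. It is a ring map for commutative rings \cite{BlM,NS}.
\item[(T2)] For a graded algebra $T$, the spectrum $\THH(T)$ is graded by weight, and $\varphi$ maps the summand of weight one to $(\THH(T)_p)^{tC_p}$, where $\THH(T)_p$ has weight $p$ \cite[Proposition 4.9]{BayMou}.
\item[(T3)] After $p$-completion, $\pi_i\THH(\bZ_p)=0$ for $0<i<2p-1$. This is due to B\"okstedt; see \cite{LM}.
\end{itemize}

\begin{lemma}\label{lemma:Trace}
Let $B$ be smooth and proper, and let $M$ be a finite bimodule with $\sup M^n\to-\infty$. Then every character $\chi$ vanishes on $H^0\Tr_B(M)$.
\end{lemma}

\begin{proof}
Suppose that $\chi(x)\neq0$ for some $x\in H^0\Tr_B(M)$.

\emph{Step 1: a model over $\bZ_p$.} By \cite{Toen}, $B$ descends to a smooth and proper dg algebra over a finitely generated subring $R\subset k$. After enlarging $R$, the objects $M$ and $\Phi$ descend to perfect ones, $\psi$ and $x$ descend, and $\chi(x)$ is a unit of $R$. The diagonal is a summand of a finite extension of shifts of $B^e$. So there is a $c\geq0$ such that, over $R$ and after any base change,
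\[\sup(X\otimes_BY)\leq\sup X+\sup Y+c,\qquad\sup\Tr_B(P)\leq\sup P+c\]
for all modules $X,Y$ and bimodules $P$.

Choose $N$ with $\sup M^N\leq-c-1$ over $k$. As $M^N$ is perfect over $R$, this inequality holds over $R$ once we invert an element, and then it holds after any base change. It follows that there is a $c'\geq0$, independent of the base change, with
\begin{equation}\label{equation:Growth}
\sup\Tr_B(M^n)\leq c'-\lfloor n/N\rfloor\qquad(n\geq1).
\end{equation}
By Cassels' embedding theorem \cite{Cassels}, there is a ring map $R\to\bZ_p$ for infinitely many primes $p$. Choose one with $\lfloor p/N\rfloor>c'$. From now on, all data are taken over $\bZ_p$. Then $\chi(x)$ is a unit, and $\Tr_B(M^p)$ lies in negative cohomological degrees.

\emph{Step 2: lifting $x$.} The spectrum $Y=\THH(B;M)$ is a $\THH(\bZ_p)$-module whose base change to $\bZ_p$ is $\Tr_B(M)$. It is bounded below, because $M$ is perfect and $\THH(B;B\otimes_{\bZ_p}B)\simeq B\otimes_{\bZ_p}\THH(\bZ_p)$. Its lowest homotopy group therefore agrees with that of $\Tr_B(M)$, so $Y$ is $(-c')$-connective by \eqref{equation:Growth}. By (T3), the $p$-completed fibre of $Y\to\Tr_B(M)$ is $(2p-1-c')$-connective, and $2p-1-c'\geq0$. The perfect complex $\Tr_B(M)$ is $p$-complete. Hence $x$ lifts to $\pi_0(Y^\wedge_p)$.

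\emph{Step 3: the Frobenius.} Let $T=\bigoplus_{n\geq0}M^n$ be the tensor algebra, graded by $n$. The map $\psi$ makes $\Phi$ a left $T$-module, and tensoring with $\Phi$ gives a functor $\perf T\to\perf\bZ_p$. It induces compatible $C_p$-equivariant maps $\THH(T)\to\THH(\bZ_p)$ and $\Hoch(T/\bZ_p)\to\bZ_p$. The latter restricts to $\chi$ on $\Tr_B(M)$. By (T1) and (T2), the composite
\begin{equation}\label{equation:Frobenius}
Y\to\THH(T)\to\THH(\bZ_p)\xrightarrow{\varphi}\THH(\bZ_p)^{tC_p}\to\bZ_p^{tC_p}
\end{equation}
factors through the Tate construction of the weight $p$ part $\Hoch(T/\bZ_p)_p\to\bZ_p$.

The triangle $T\otimes_BM\otimes_BT\to T\otimes_BT\to T$ shows that $\Hoch(T/\bZ_p)_p$ is the cone of an endomorphism of $\Tr_B(M^p)$. So it is $1$-connective, and every equivariant map from it to $\bZ_p$ is null. Thus \eqref{equation:Frobenius} is null, and it remains so after $p$-completion.

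On the other hand, the lift of $x$ maps to $\chi(x)\in\pi_0\THH(\bZ_p)^\wedge_p=\bZ_p$. The ring map from there to $\pi_0\bZ_p^{tC_p}=\mathbb F_p$ is reduction modulo $p$. So $p$ divides the unit $\chi(x)$, a contradiction.
\end{proof}

\begin{proposition}\label{proposition:Monotone}
Let $\Gamma$ be a finite-dimensional algebra of finite global dimension. If there is a separable $\Gamma$-$A$-bimodule $\Phi$, then $\LSdim\Gamma\leq\USdim A$.
\end{proposition}

\begin{proof}
View $\Phi$ as a left module over $B=\Gamma\otimes_kA^\op$. Put $E=\End_k\Phi$, and let $M$ be the $B$-bimodule $\Gamma^*\otimes_kA^!$. Smoothness of $A$ gives $Q:=\RHom_A(\Phi,\Phi)\simeq A^!\otimes_{A^e}E$. The trace form identifies $E$ with $E^*$, so
\[\RHom_{\Gamma^e}(Q,\Gamma)\simeq(\Gamma^*\otimes_{\Gamma^e}Q)^*\simeq(M\otimes_{B^e}E)^*\simeq\RHom_{B^e}(M,E).\]
Let $\psi\colon M\to E$ correspond to a splitting $\rho\colon Q\to\Gamma$. Its character is obtained by restricting the associated functional on $M\otimes_{B^e}E$ along $B\to E$.

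We have $\Tr_B(M)\simeq\RHom_{\Gamma^e}(\Gamma,\Gamma)^*\otimes_k\RHom_{A^e}(A,A)$. The element $1$ of the second factor induces the action map $u\colon\Gamma\to Q$. So, for $\xi\in\Hom_{\Gamma^e}(\Gamma,\Gamma)^*$, we find
\[\chi(\xi\otimes1)=\xi(\rho u)=\xi(1).\]
This is nonzero for a suitable $\xi$. By Lemma \ref{lemma:Trace}, $\sup M^n$ does not tend to $-\infty$.

Finally, the $k$-dual of $(A^!)^n$ is $(A^*)^{n+1}$, so that $\sup M^n=\sup\,(\Gamma^*)^n-\inf\,(A^*)^{n+1}$. If $\LSdim\Gamma>\USdim A$, this tends to $-\infty$.
\end{proof}

\section{Proof of the main theorem}

We can now combine the previous sections.

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
Suppose that $A$ does not satisfy the Serre criterion. By Proposition \ref{proposition:Obstruction} there is an obstruction, so Proposition \ref{proposition:Hereditary} excludes case (3). By Theorem \ref{theorem:Ladder}, there is a separable $\Lambda_n$-$A$-bimodule for every $n\geq2$, so Proposition \ref{proposition:Tame} excludes case (2). In characteristic zero, Proposition \ref{proposition:Monotone} gives
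\[\USdim A\geq\frac{n-1}{n+1}+\frac13\qquad(n\geq2).\]
Hence $\USdim A\geq4/3$, which excludes case (1). The last part of the theorem is Example \ref{example:Sharp}.
\end{proof}

\begin{example}\label{example:Sharp}
Let $k$ be any field, and let $\Lambda$ be the tensor product of the Kronecker algebra with $kA_2$. By Beilinson's equivalence, $\Db\mod\Lambda$ is the category of arrows $E=(f\colon E_1\to E_2)$ in $\Db\coh\bP^1$. In these terms,
\begin{align*}
\RHom(E,E')&\simeq\fib\bigl(\RHom(E_1,E_1')\oplus\RHom(E_2,E_2')\to\RHom(E_1,E_2')\bigr),\\
\bS E&\simeq(E_2\to\cone f)\otimes\omega_{\bP^1}[1].
\end{align*}
Using the standard $t$-structure on $\Db\coh\bP^1$, we put
\[\UU=\{E\mid E_1\in D^{\leq0},\ E_2\in D^{\leq1}\},\qquad
\VV=\{E\mid E_1\in D^{\geq0},\ E_2\in D^{\geq1}\}.\]
The first formula gives $\Hom(\UU,\VV[-1])=0$, and $(\tau^{\leq0}E_1\to\tau^{\leq1}E_2)$ is the truncation of $E$. So $(\UU,\VV)$ is a bounded $t$-structure. If $E\in\UU$, then $E_2[1]$ and $(\cone f)[1]$ lie in $D^{\leq0}$. Thus $\bS\UU\subseteq\UU$.

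An object of the heart has the form $(F\to G[-1])$ for sheaves $F$ and $G$, and the arrow is necessarily zero. There are no nonzero maps between $(F\to0)$ and $(0\to G[-1])$ in either direction. Hence $\HH\simeq\coh\bP^1\times\coh\bP^1$. As $\Lambda$ is connected, $\Db\mod\Lambda$ is indecomposable, so it is not even abstractly equivalent to $\Db\HH$.

The algebra $\Lambda$ has global dimension two. Since $\bS^3E\cong E\otimes\omega_{\bP^1}^{3}[4]$, its Serre dimension is $4/3$. Its diagonal bimodule has a projective resolution of length two, so its diagonal dimension is at most two. Equality follows from Theorem \ref{theorem:Main}(3).
\end{example}

\begin{example}
In characteristic zero, Theorem \ref{theorem:Main}(1) applies to all smooth projective curves and all weighted projective lines, as these have Serre dimension one. It also applies to the ladders $\Lambda_n$ themselves, whose Serre dimensions increase to $4/3$. For $n\geq6$ they are wild and have Serre dimension greater than one.
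\end{example}

\begin{remark}
A separable bimodule stays separable when it is composed with a fully faithful dg functor. The proof above therefore shows that, in cases (1) and (2), every admissible subcategory of $\perf A$ satisfies the Serre criterion as well.
\end{remark}

\end{document}
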